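\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}{Example}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\OI}{\operatorname{ObsInRad}}
\newcommand{\ball}{B^{n}_{\kappa,\lambda}}
\newcommand{\cusp}{M^{n}_{\kappa,\lambda}}
\newcommand{\bm}{\partial M}

\title[Boundary concentration and the distance function]{Boundary concentration\\ via the distribution\\ of the distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the four main theorems of Sakurai on concentration of measure around the boundary of a Riemannian manifold.
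The observable inscribed radius is a quantile of the distance from the boundary,
and lower curvature bounds make the density of this distance monotone relative to a model density.
The comparison theorems follow at once.
We derive the theorem of Funano-Shioya type from the same monotonicity by means of test functions going back to P\'olya.
This argument needs neither an improved Cheeger inequality nor heat semigroup estimates.
It works under a weaker curvature assumption,
and gives an optimal constant for each eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the boundary concentration phenomena studied by Sakurai \cite{S}.
We prove his four main theorems (Theorems 1.1--1.4 in \cite{S}, which keep their numbers below) by examining the distribution of one function,
the distance from the boundary.

\subsection{Motivations}
On a closed manifold,
concentration of measure is a statement about all $1$-Lipschitz functions,
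and in general no single function decides it.
For this reason one works with separation distances and isoperimetric constants,
and the proofs in \cite{S} adapt these tools to manifolds with boundary.
Among the $1$-Lipschitz functions vanishing on the boundary,
however,
there is a largest one.
We will see that this reduces both the comparison problem and the eigenvalue problem to calculus in one variable.

\subsection{Observable inscribed radii}
Let $X$ be a connected complete Riemannian manifold with non-empty boundary,
equipped with a Borel probability measure $\mu$.
Put $I:=[0,\infty)$.
For $\eta>0$,
the \textit{observable inscribed radius} is
\begin{equation}\label{eq:definition}
\OI(X;-\eta):=\sup_{\varphi}\,\inf_{B}\,\sup B,
\end{equation}
where $\varphi:X\to I$ runs over the $1$-Lipschitz functions vanishing on $\partial X$,
the set $B\subset I$ runs over the Borel sets with $\mu(\varphi^{-1}(B))\geq 1-\eta$,
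and $\sup\emptyset:=0$ (see Definition 1.1 in \cite{S}).
It is zero for $\eta\geq 1$.
A sequence $\{X_{i}\}$ is called a \textit{boundary concentration family} when $\OI(X_{i};-\eta)\to 0$ for each $\eta>0$.

Throughout the paper,
$M$ is such a manifold of dimension $n\geq 2$,
and $f:M\to\mathbb{R}$ is a smooth function for which $m:=e^{-f}\vol_{M}$ has total mass one.
The resulting space is written $(M,f)$,
or simply $M$ when $f$ is constant,
so that $m$ is the normalized volume.
Our notation for curvatures agrees with \cite{S} (see Subsection \ref{sec:curvatures}).

\subsection{Dirichlet eigenvalues}
For compact $M$,
let $\nu_{f,k}(M)$ be the $k$-th Dirichlet eigenvalue of the weighted Laplacian,
counted with multiplicity.
The following two results are the counterparts of theorems of Gromov and V. D. Milman \cite{GM},
and of Funano and Shioya \cite{FSh},
on closed manifolds.

\begin{thm}[\cite{S}]\label{thm:first}
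A sequence $\{(M_{i},f_{i})\}$ of compact spaces with $\nu_{f_{i},1}(M_{i})\to\infty$ is a boundary concentration family.
\end{thm}

\begin{thm}[\cite{S}]\label{thm:higher}
Let $\{(M_{i},f_{i})\}$ be a sequence of compact spaces with $\ric^{\infty}_{f_{i},M_{i}}\geq 0$ and $H_{f_{i},\bm_{i}}\geq 0$.
If $\nu_{f_{i},k}(M_{i})\to\infty$ for some $k\geq 1$,
then it is a boundary concentration family.
\end{thm}

Sakurai has reduced Theorem \ref{thm:higher} to Theorem \ref{thm:first} through the estimate $\nu_{f,k}(M)\leq C\,k^{2}\,\nu_{f,1}(M)$.
That estimate rests on Dirichlet and weighted versions of three substantial results:
the improved Cheeger inequality of \cite{KLLOT}, \cite{Liu},
and the heat semigroup gradient estimate and the Buser type inequality of Wang \cite{Wa} (see Theorems 2.1--2.4 in \cite{S}).
We neither use nor reprove the ratio estimate.
Instead,
one application of the min-max principle will give
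\begin{equation}\label{eq:sharp}
\OI((M,f);-\eta)\leq \frac{(2k-1)\pi}{2\sqrt{\nu_{f,k}(M)}}\,\log\frac{1}{\eta}
\end{equation}
for $\eta\in(0,1]$,
with the Ricci curvature bound required only in the radial direction (see Theorem \ref{thm:sharp}).
The test functions are modeled on those of P\'olya \cite{P} (see Remark \ref{rem:Polya}).

\subsection{Comparisons}
One says that $\kappa,\lambda\in\mathbb{R}$ satisfy the \textit{ball-condition} when the simply connected $n$-dimensional space form of curvature $\kappa$ contains a closed ball $\ball$ whose boundary has mean curvature $(n-1)\lambda$.
For $\kappa<0$ and $\lambda=\sqrt{|\kappa|}$,
let $\cusp$ denote $I\times\mathbb{S}^{n-1}$ with the metric $dt^{2}+e^{-2\lambda t}ds^{2}_{n-1}$.
Both spaces carry their normalized volumes.

\begin{thm}[\cite{S}]\label{thm:finite}
Let $M$ have finite volume,
and suppose
\begin{equation}\label{eq:finite}
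\ric_{\bm^{\perp}}\geq (n-1)\kappa,\quad H_{\bm}\geq (n-1)\lambda.
\end{equation}
Let $\eta\in(0,1]$.
\begin{enumerate}
\item Under the ball-condition,
\[
\OI(M;-\eta)\leq\OI(\ball;-\eta).
\]
\item For $\kappa<0$ and $\lambda=\sqrt{|\kappa|}$,
\[
\OI(M;-\eta)\leq\OI(\cusp;-\eta).
\]
\end{enumerate}
\end{thm}

The half-line $I$ with the probability measure proportional to $e^{-Kt^{2}/2-\Lambda t}\,dt$ is denoted by $G_{K,\Lambda}$ when $K>0$,
and by $E_{\Lambda}$ when $K=0$ and $\Lambda>0$.

\begin{thm}[\cite{S}]\label{thm:infinite}
Suppose
\begin{equation}\label{eq:infinite}
\ric^{\infty}_{f,\bm^{\perp}}\geq K,\quad H_{f,\bm}\geq\Lambda.
\end{equation}
Let $\eta\in(0,1]$.
\begin{enumerate}
\item For $K>0$ and $\Lambda\in\mathbb{R}$,
\[
\OI((M,f);-\eta)\leq\OI(G_{K,\Lambda};-\eta).
\]
\item For $K=0$ and $\Lambda>0$,
\[
\OI((M,f);-\eta)\leq\OI(E_{\Lambda};-\eta).
\]
\end{enumerate}
\end{thm}

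In \cite{S},
these two theorems carry the further assumption that $\bm$ is compact,
which we will not need.
They are proved there from the inscribed radius comparison and relative volume comparisons,
by way of an auxiliary invariant,
the boundary separation distance.
We use none of these,
and only compare two probability densities whose graphs cross once.

\subsection{Organization}
Section \ref{sec:preliminaries} contains the one geometric lemma of the paper,
proved from the Jacobi equation.
Section \ref{sec:invariants} identifies the observable inscribed radius with a quantile.
Theorems \ref{thm:first} and \ref{thm:higher} are proved in Section \ref{sec:eigenvalues},
and Theorems \ref{thm:finite} and \ref{thm:infinite} in Section \ref{sec:comparisons};
these two sections are independent of each other.
We take for granted only the min-max principle and textbook facts on geodesics.

\section{Preliminaries}\label{sec:preliminaries}

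\subsection{Curvatures}\label{sec:curvatures}
Put $\rho:=d(\cdot,\bm)$.
Let $u$ be the inward unit normal field of $\bm$,
and $\gamma_{z}$ the geodesic with initial velocity $u_{z}$.
Its cut time is
\[
\tau(z):=\sup\{\,t>0\mid\rho(\gamma_{z}(t))=t\,\}\in(0,\infty].
\]
With the shape operator $A_{z}v:=-\nabla_{v}u$,
we set
\[
\ric^{\infty}_{f}:=\ric+\Hess f,\qquad H_{f,z}:=\tr A_{z}+df(u_{z}).
\]
We write $\ric^{\infty}_{f,M}$ for the infimum of $\ric^{\infty}_{f}$ over all unit vectors,
$\ric^{\infty}_{f,\bm^{\perp}}$ for its infimum over the vectors $\gamma_{z}'(t)$ with $0<t<\tau(z)$,
and $H_{f,\bm}$ for $\inf_{z}H_{f,z}$.
When $f$ is constant,
the last two are abbreviated to $\ric_{\bm^{\perp}}$ and $H_{\bm}$.

\subsection{Normal coordinates}
We recall the usual integration formula for the map $\Phi(t,z):=\gamma_{z}(t)$ (see e.g., \cite{Sak} for cut points and focal points).
By completeness,
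each interior point $x$ equals $\Phi(t,z)$ for some $z$ with $t=\rho(x)\leq\tau(z)$.
A normal geodesic does not minimize beyond a focal point,
nor beyond a point reached by a second minimizing one.
Hence $\Phi$ is injective and non-singular on $\{0<t<\tau(z)\}$.
Limits of minimizing segments are minimizing,
so $\tau$ is upper semicontinuous.
Its graph is therefore a null set by the Fubini theorem,
and so is the image of the graph under the smooth map $\Phi$.

Let $J(t)$ be the matrix of the differential $T_{z}\bm\to\gamma_{z}'(t)^{\perp}$ of $\Phi(t,\cdot)$ in a parallel orthonormal frame.
It solves the Jacobi equation
\begin{equation}\label{eq:Jacobi}
J''+RJ=0,\quad J(0)=\id,\quad J'(0)=-A_{z},
\end{equation}
where $R(t)$ is symmetric with trace $\ric(\gamma_{z}'(t))$.
Put $\theta(t,z):=e^{-f(\gamma_{z}(t))}\det J(t)$ for $t<\tau(z)$,
where it is positive,
and $\theta(t,z):=0$ for $t\geq\tau(z)$.
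By change of variables,
the distribution of $\rho$ is
\begin{equation}\label{eq:density}
\rho_{\#}m=a(t)\,dt,\qquad a(t):=\int_{\bm}\theta(t,z)\,d\vol_{\bm}(z).
\end{equation}

\subsection{Density comparisons}
To each curvature condition we attach a model density $w:I\to I$,
which is positive exactly on an interval $[0,L)$.
For (\ref{eq:infinite}),
we set $w(t):=e^{-Kt^{2}/2-\Lambda t}$ and $L:=\infty$.
For (\ref{eq:finite}),
let $s$ solve
\[
s''+\kappa s=0,\quad s(0)=1,\quad s'(0)=-\lambda,
\]
and let $L$ be its first positive zero,
or $\infty$ if there is none.
We then set $w:=s^{n-1}$ on $[0,L)$,
and $w:=0$ on $[L,\infty)$.

\begin{lem}\label{lem:density}
Assume either $(\ref{eq:finite})$ with $f$ constant,
or $(\ref{eq:infinite})$.
Then $a/w$ is non-increasing on $[0,L)$,
and $a=0$ on $[L,\infty)$.
\end{lem}
\begin{proof}
By (\ref{eq:density}),
it is enough to prove the same for $\theta:=\theta(\cdot,z)$ with $z$ fixed.
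On $[0,\tau(z))$,
the matrix $U:=-J'J^{-1}$ satisfies $U'=R+U^{2}$ and $U(0)=A_{z}$.
Its transpose solves the same problem,
so $U$ is symmetric.
For $h:=-\theta'/\theta=\tr U+(f\circ\gamma_{z})'$,
we obtain
\[
h'=\ric^{\infty}_{f}(\gamma_{z}')+\tr (U^{2}),\qquad h(0)=H_{f,z}.
\]

We claim that $h\geq h_{0}:=-w'/w$ for $t<\min\{\tau(z),L\}$.
Under (\ref{eq:infinite}),
we have $h'\geq K$,
and hence $h\geq Kt+\Lambda=h_{0}$.
Under (\ref{eq:finite}),
we have $h=\tr U$,
and the Cauchy-Schwarz inequality gives
\[
h'\geq (n-1)\kappa+\frac{h^{2}}{n-1},\qquad h(0)\geq (n-1)\lambda.
\]
For $h_{0}$,
both relations hold with equality.
Thus $(h-h_{0})'\geq q\,(h-h_{0})$ with $q:=(h+h_{0})/(n-1)$.
The function $(h-h_{0})\exp(-\int_{0}^{t}q)$ is then non-decreasing and initially non-negative,
which proves the claim.

The claim says that $\theta/w$ is non-increasing for $t<\min\{\tau(z),L\}$.
If $L<\tau(z)$,
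then $0<\theta(L)\leq\theta(0)\,w(L)=0$,
which is absurd.
Hence $\tau(z)\leq L$.
Since $\theta$ vanishes from $\tau(z)$ on,
the lemma follows.
\end{proof}

\begin{rem}
The computation above is the classical Jacobian comparison of Heintze and Karcher \cite{HK},
and the bound $\tau\leq L$ is that of Kasue \cite{K}.
For weighted versions,
see \cite{S1} and Lemma 6.2 in \cite{S}.
We have included it so that no comparison theorem has to be quoted.
\end{rem}

\section{Invariants}\label{sec:invariants}
For a space $X$ as in (\ref{eq:definition}),
we define the tail function
\[
V_{X}(r):=\mu(\{\,x\in X\mid d(x,\partial X)>r\,\}).
\]
It determines the observable inscribed radius:

\begin{lem}\label{lem:quantile}
For every $\eta>0$,
\[
\OI(X;-\eta)=\inf\{\,r\geq 0\mid V_{X}(r)\leq\eta\,\}.
\]
\end{lem}
\begin{proof}
In (\ref{eq:definition}),
a bounded set $B$ may be enlarged to $[0,\sup B]$.
The inner infimum is therefore $\inf\{\,r\geq 0\mid\mu(\{\varphi>r\})\leq\eta\,\}$,
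which is non-decreasing in $\varphi$.
Every admissible $\varphi$ satisfies $\varphi\leq d(\cdot,\partial X)$,
and $d(\cdot,\partial X)$ is itself admissible.
\end{proof}

\begin{rem}
Sakurai has used the distance function to bound the observable inscribed radius from below (see Lemma 3.5 in \cite{S}).
For measures of full support,
Kazukawa has shown that this radius equals the boundary separation distance (see Proposition 3.7 in \cite{S}).
Lemma \ref{lem:quantile} takes the place of these relations.
\end{rem}

For $X=(M,f)$ we write $V:=V_{X}$,
so that $V(r)=\int_{r}^{\infty}a(t)\,dt$.

\section{Dirichlet eigenvalues}\label{sec:eigenvalues}
In this section $M$ is compact,
and $\nu_{k}:=\nu_{f,k}(M)$.
We use the min-max principle in the following form:
If $\int\|\nabla\phi\|^{2}\,dm\leq C\int\phi^{2}\,dm$ on a $k$-dimensional space of Lipschitz functions vanishing on $\bm$,
then $\nu_{k}\leq C$.

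\subsection{First eigenvalues}
\begin{proof}[Proof of Theorem \ref{thm:first}]
Taking $\rho$ as a test function,
we see
\[
\nu_{1}\,r^{2}\,V(r)\leq\nu_{1}\int_{M}\rho^{2}\,dm\leq\int_{M}\|\nabla\rho\|^{2}\,dm\leq 1.
\]
Lemma \ref{lem:quantile} yields $\OI((M,f);-\eta)\leq(\nu_{1}\,\eta)^{-1/2}$,
and the theorem follows.
\end{proof}

\subsection{Higher eigenvalues}
Put $c_{k}:=(2k-1)\pi/2$.

\begin{thm}\label{thm:sharp}
Suppose $\ric^{\infty}_{f,\bm^{\perp}}\geq 0$ and $H_{f,\bm}\geq 0$.
Then for all $k\geq 1$ and $r\geq 0$,
\[
V(r)\leq e^{-\sqrt{\nu_{k}}\,r/c_{k}}.
\]
In particular,
$(\ref{eq:sharp})$ holds for every $\eta\in(0,1]$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:density} with $K=\Lambda=0$,
the density $a$ is non-increasing.
Since $\bm$ is compact,
$a(0)$ is finite,
and $V$ is Lipschitz.
Fix $r\geq 0$ with $V(r)>0$,
and define $\psi:M\to[0,1]$ by
\[
\psi:=\max\left\{1-\frac{V\circ\rho}{V(r)},\,0\right\}.
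\]
This function vanishes on $\{\rho\leq r\}$,
which contains $\bm$.
As $a\leq a(r)$ on $[r,\infty)$,
it is Lipschitz with constant $\ell:=a(r)/V(r)$.
Moreover,
it is uniformly distributed on $\{\rho>r\}$.
Indeed,
for every continuous function $F$,
the substitution $x=1-V(t)/V(r)$ gives
\begin{equation}\label{eq:uniform}
\begin{split}
\int_{\{\rho>r\}}F(\psi)\,dm&=\int_{r}^{\infty}F\left(1-\frac{V(t)}{V(r)}\right)a(t)\,dt\\
&=V(r)\int_{0}^{1}F(x)\,dx.
\end{split}
\end{equation}

Let $v$ be a linear combination of $\sin c_{1}x,\dots,\sin c_{k}x$.
These functions are orthogonal in $L^{2}(0,1)$,
as are their derivatives,
and so $\int_{0}^{1}(v')^{2}\leq c_{k}^{2}\int_{0}^{1}v^{2}$.
The function $\phi:=v\circ\psi$ vanishes on $\{\rho\leq r\}$,
and its gradient vanishes almost everywhere on that set.
Using (\ref{eq:uniform}) twice,
we obtain
\begin{align*}
\int_{M}\|\nabla\phi\|^{2}\,dm&\leq\ell^{2}\,V(r)\int_{0}^{1}(v')^{2}\,dx\\
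&\leq c_{k}^{2}\,\ell^{2}\,V(r)\int_{0}^{1}v^{2}\,dx=c_{k}^{2}\,\ell^{2}\int_{M}\phi^{2}\,dm.
\end{align*}
By (\ref{eq:uniform}) with $F=v^{2}$,
the map $v\mapsto\phi$ is injective,
so the functions $\phi$ form a $k$-dimensional space.
Hence $\sqrt{\nu_{k}}\leq c_{k}\,\ell$,
that is,
\[
a(r)\geq\frac{\sqrt{\nu_{k}}}{c_{k}}\,V(r).
\]
This also holds when $V(r)=0$.
Since $V'=-a$ almost everywhere,
the function $e^{\sqrt{\nu_{k}}\,r/c_{k}}\,V(r)$ is non-increasing,
and it equals one at $r=0$.
This proves the first assertion,
and Lemma \ref{lem:quantile} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
As $\ric^{\infty}_{f,\bm^{\perp}}\geq\ric^{\infty}_{f,M}$,
Theorem \ref{thm:sharp} applies to each $(M_{i},f_{i})$.
The right hand side of (\ref{eq:sharp}) tends to zero along the sequence.
\end{proof}

\begin{rem}\label{rem:Polya}
The idea of composing a trigonometric function with the volume of inner parallel sets is due to P\'olya \cite{P},
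who has shown in this way that $\sqrt{\nu_{1}}\leq\pi|\partial\Omega|/(2|\Omega|)$ for simply connected plane domains $\Omega$.
For higher dimensions and for reverse Cheeger inequalities,
see Savo \cite{Sav}, Brasco \cite{B}, and Cont, Leonardi and Saracco \cite{CLS}.
What we add is to use $k$ frequencies,
to do so on every set $\{\rho>r\}$,
and to read the outcome as a differential inequality for $V$.
\end{rem}

\begin{rem}
Since $\log(1/\eta)\leq\eta^{-1/2}$,
the estimate (\ref{eq:sharp}) contains the bound $C\,k/\sqrt{\nu_{k}\,\eta}$ of Theorem 4.3 in \cite{S},
with $C=\pi$.
Without curvature assumptions,
Funano and Sakurai have obtained exponential decay of $V$ in terms of $\nu_{1}$ (see Proposition 2.1 in \cite{FS1}),
and an upper bound of $\nu_{k}$ in terms of $k$ subsets separated from each other and from $\bm$ (see Theorem 1.2 in \cite{FS2}).
\end{rem}

The constant in (\ref{eq:sharp}) cannot be lowered for any $k$:
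\begin{ex}
Let $M$ be the M\"obius band obtained from the flat strip $[-1,1]\times\mathbb{R}$ by identifying $(x,y)$ with $(-x,y+1/k)$.
Its boundary is geodesic.
The Dirichlet eigenfunctions independent of $y$ are $\cos c_{j}x$ for $j\geq 1$,
while the non-constant Fourier modes in $y$ have eigenvalues at least $(k\pi)^{2}$.
Thus $\nu_{k}=c_{k}^{2}$.
Since $\rho=1-|x|$ is uniformly distributed on $[0,1]$,
the inequality (\ref{eq:sharp}) reads $1-\eta\leq\log(1/\eta)$.
The ratio of the two sides tends to one as $\eta\to 1$.
\end{ex}

\section{Finite and infinite dimensional comparisons}\label{sec:comparisons}

\begin{proof}[Proof of Theorems \ref{thm:finite} and \ref{thm:infinite}]
Let $Y$ be the model space in the case at hand.
The distance from $\partial Y$ has probability density $c\,w$ for a constant $c>0$.
For $G_{K,\Lambda}$ and $E_{\Lambda}$,
this is their definition.
On $\cusp$,
the distance is the coordinate $t$,
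and the volume element is $e^{-(n-1)\lambda t}=w(t)$.
On $\ball$,
the equation (\ref{eq:Jacobi}) gives $J=s\id$,
and the normal geodesics minimize until they meet at the center,
at time $L$;
so (\ref{eq:density}) gives the assertion.

Fix $r\geq 0$.
By Lemma \ref{lem:density},
if $a(r)\leq c\,w(r)$,
then $a\leq c\,w$ on $[r,\infty)$;
otherwise $a\geq c\,w$ on $[0,r]$.
Both $a$ and $c\,w$ have integral one,
and so in either case
\[
V(r)=\int_{r}^{\infty}a(t)\,dt\leq\int_{r}^{\infty}c\,w(t)\,dt=V_{Y}(r).
\]
Lemma \ref{lem:quantile},
applied to $(M,f)$ and to $Y$,
completes the proof.
\end{proof}

\begin{rem}
The second paragraph is the standard argument that a monotone likelihood ratio implies stochastic domination (see e.g., Section 1.C in \cite{SS}).
The same principle underlies volume comparisons of Bishop-Gromov type,
including those used in \cite{S}.
\end{rem}

\end{document}
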